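\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title[Lifting rational points of the Noether-Lefschetz locus]{Lifting rational points of the Noether-Lefschetz locus: a short proof of Valloni's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
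Valloni characterized the rational points in the Noether-Lefschetz locus of a moduli space of lattice-polarized K3 surfaces by their lifts to the coverings attached to sublattices of prime index. We give a short proof of this theorem, which needs no universal family, no strong approximation and no open image theorem. It applies to every lattice and to every rational point of the coarse moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Fix an even hyperbolic lattice $L$ admitting a primitive embedding into the K3 lattice, and let $\F_L$ be the coarse moduli space over $\Q$ of $L$-quasipolarized K3 surfaces $(X,\iota)$. We write $\NS_\iota(X)$ for the orthogonal complement of $\iota(L)$ in $\NS(X)$. This lattice is negative definite, and the Noether-Lefschetz locus $\F_L^{nl}$ is the set of points where it is non-zero. Its isometries that preserve the set of effective $(-2)$-classes form a finite group $\OO_\Delta(\NS_\iota(X))$.

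Throughout, $p$ is a prime not dividing $\discr(L)$. The sublattices of index $p$ in the complement of $\iota(L)$ in $H^2(X,\Z(1))$ give rise to finite coverings $\pi_p^\bullet\colon \F_L^\bullet(p)\to\F_L$, one for each type $\bullet$ of sublattice. For odd $p$ the types are denoted $+$, $-$ and $0$. Valloni \cite[Thm.~1.1]{Val} showed that these coverings detect the rational points of $\F_L^{nl}$. We prove his theorem in the following form.

\begin{thm}\label{main}
Let $K$ be a number field and let $x\in\F_L(K)$ be the class of $(X,\iota)$.
\begin{enumerate}
\item Suppose that $x\in\F_L^{nl}$. There is an extension $K'/K$ of degree at most $|\OO_\Delta(\NS_\iota(X))|$ such that, for every $p$, the point $x$ lifts to $\F_L^\bullet(p)(K')$ for some type $\bullet$.
\item Suppose that $x\notin\F_L^{nl}$, and let $d\geq1$. For $p$ large enough, every preimage of $x$ under any $\pi_p^\bullet$ has degree greater than $d$ over $K$. Hence a point lies in $\F_L^{nl}$ if and only if it has a lift as in (1) for all sufficiently large $p$, even if $K'$ is allowed to vary with $p$.
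\item One can take $K'=K$ in (1) if $\OO_\Delta(\NS_\iota(X))\subset\{\pm1\}$ and the group $\NS(X)/(\iota(L)\oplus\NS_\iota(X))$ is not killed by $2$.
\end{enumerate}
\end{thm}

The first condition in (3) always holds when $\rho(X)=\rank(L)+1$. In \cite{Val} it is assumed in addition that $L$ is not $2$-elementary and that $x$ lies in an open set $U$ carrying a universal family.

The original proof runs as follows. The set $U$ is constructed using Nikulin's results on non-symplectic involutions and Leech-type lattices, and it serves to descend $X$ to $K$. The sublattices of index $p$ are sorted into orbits by strong approximation. Point (1) is obtained by lifting $x$ to the moduli space attached to the transcendental lattice of $X$ and mapping that space to a covering. Point (2) is deduced, for $\rank(L)\leq18$, from the adelic open image theorem of Cadoret and Moonen \cite[Thm.~B]{CM}, which rests on the Mumford-Tate conjecture for K3 surfaces. This last step uses that the Galois image is large in the full orthogonal group, so as written it covers the surfaces without real or complex multiplication.

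We work instead with one vector on one surface. For (1) and (3), the semilinear automorphisms of $X$ take the place of a model over $K$, and any primitive vector of $\NS_\iota(X)$ gives the lift. For (2), a lift gives an invariant vector modulo $p$, and hence an endomorphism of the $p$-torsion of the Kuga-Satake variety. Dividing by its graph shows that $p$ is bounded. We never determine the image of Galois, and there are no cases according to the rank, the type or the Hodge endomorphisms. Two classical results are quoted, and both are stated in Section~\ref{sec:ab}: Deligne's form of the Kuga-Satake construction, and the bound for degrees of isogenies. For the theorem as stated in \cite{Val}, the second reduces to Faltings' finiteness theorem (see \S\ref{sec:final}). From \cite{Val} we take only the definition of the objects in the statement.

Several of the ideas come from earlier work. The description of sublattices by vectors is standard \cite{MSTV}, and related moduli spaces are studied in \cite{BBV}. Our lift is the one made explicit in \cite[\S4]{Val} when $\rho(X)=\rank(L)+1$, and it is also observed there that a rational lift produces an invariant Brauer class. One could therefore deduce (2) from the theorem of Skorobogatov and Zarhin on Brauer groups \cite{SZ}, in the uniform version that Orr and Skorobogatov \cite[Cor.~5.3]{OS} derive from \cite{CM}. We use neither theorem, but the idea of applying the Kuga-Satake construction modulo $p$ is taken from \cite{SZ}; see \cite{HKT,CTTV} for effective versions. The graph argument goes back to Tate \cite{Tate} and Zarhin \cite{Zar}, and Masser and W\"ustholz \cite{MWref} combined it with isogeny estimates. We need only its first step. Since we do not have to lift endomorphisms of the $p$-torsion to the abelian variety, the structure theory of its endomorphism ring plays no role.

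\section{Moduli spaces and their coverings}\label{sec:moduli}

This section recalls the objects in Theorem~\ref{main} and proves one lemma on lattices. Number fields are subfields of $\Qbar\subset\C$, and $G_K$ is the absolute Galois group of $K$. For a lattice $M$ we put $M_p=M\otimes\Z_p$.

\subsection{Moduli spaces}
The points of $\F_L(\Qbar)$ are the isomorphism classes of pairs $(X,\iota)$, with $X$ a K3 surface over $\Qbar$ and $\iota\colon L\hookrightarrow\NS(X)$ a primitive embedding. The embedding is subject to a positivity condition \cite{Dol,AE} that will not matter here. An element $\sigma\in G_\Q$ sends $(X,\iota)$ to $(X^\sigma,\sigma_*\iota)$. Given such a pair, put
\[
T=\iota(L)^\perp\subset H^2(X(\C),\Z(1)),\qquad N=\NS_\iota(X).
\]
By the Lefschetz $(1,1)$-theorem, $N$ is the group of Hodge classes in $T$; in particular it is primitive in $T$. Since $|\discr(T)|=|\discr(L)|$, the lattice $T_p$ is unimodular. We identify it with the complement of $\iota(L)$ in $H^2_{\text{\'et}}(X,\Z_p(1))$.

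Let $\Gamma$ be the group of Hodge isometries of $T$ acting trivially on $T^\vee/T$. It preserves the lattice $T$, a positive plane in $T_\R$, and the negative definite complement of that plane. It is therefore finite.

\subsection{Sublattices of prime index}
As $T_p$ is unimodular, the sublattices of index $p$ in $T$ are those of the form
\[
S=S(v)=\{t\in T : (t,v)\equiv0 \bmod p\},\qquad v\in T\setminus pT.
\]
We have
\begin{equation}\label{dual}
S_p^\vee=T_p+\Z_p\cdot v/p,
\end{equation}
because the left side contains the right side and both contain $T_p$ with index $p$. Thus the discriminant form $D_S=S_p^\vee/S_p$ has order $p^2$, and $T/S=T_p/S_p$ is an isotropic subgroup of it. The \emph{type} of $S$ is the isometry class of the pair $(D_S,T/S)$.

For odd $p$ these are the three types of \cite{Val}. If $p\nmid(v,v)$, then $D_S$ is cyclic, generated by the element $v/p$ of square $(v,v)/p^2$. The type is then $+$ or $-$ according to whether $(v,v)$ is a square modulo $p$. If $p\mid(v,v)$, then $D_S$ is a non-degenerate plane over $\mathbf F_p$ with an isotropic line, hence a hyperbolic plane, and the type is $0$. We shall not use this list, and $p=2$ is allowed.

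\begin{lemma}\label{vector}
Let $S=S(v)$ and let $g$ be an isometry of $T_p$. Each of the following conditions implies the next:
\begin{enumerate}
\item[(a)] $gv=v$;
\item[(b)] $g$ preserves $S_p$ and acts trivially on $D_S$;
\item[(c)] $gv\equiv v \bmod pT_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a). For $t\in T_p$ we have $(gt-t,v)=0$, so $gt-t\in S_p$. As $g$ also fixes $v/p$, formula \eqref{dual} gives $(g-1)S_p^\vee\subset S_p$, which is (b).

Assume (b). For $t\in T_p$ we have $gt-t\in S_p$, so $(gt,v)\equiv(t,v)=(gt,gv)$ modulo $p$. Since $T_p$ is unimodular, (c) follows.
\end{proof}

\subsection{The coverings}\label{sec:cov}
Choose a representative $(D^\bullet,H^\bullet)$ of each type.

\begin{defi}
A \emph{level structure} of type $\bullet$ on $(X,\iota)$ is a pair $(S,\gamma)$, where $S\subset T$ has index $p$ and $\gamma\colon D^\bullet\xrightarrow{\sim}D_S$ is an isometry with $\gamma(H^\bullet)=T/S$.
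\end{defi}

In \cite[\S3]{Val}, the space $\F_L^\bullet(p)$ classifies polarized Hodge structures of K3 type on lattices $S$ in the genus of a sublattice of type $\bullet$, together with a marking of $S^\vee/S$. The map $\pi_p^\bullet$ passes to the overlattice determined by $H^\bullet$ and keeps the prime-to-$p$ part of the marking. What it forgets is the sublattice $S$ and the $p$-part $\gamma$ of the marking. In other words:
\begin{quote}
\emph{The fibre of $\pi_p^\bullet$ over $(X,\iota)$ is the set of $\Gamma$-orbits of level structures of type $\bullet$.}
\end{quote}
A level structure depends only on $T_p$, so it can be transported along the isometry $\sigma_*$ between the \'etale cohomology groups of $X$ and $X^\sigma$. The model of $\F_L^\bullet(p)$ over $\Q$ is the one for which this is the Galois action on $\Qbar$-points \cite[Remarks~3.1]{Val}.

\section{Maps between abelian varieties}\label{sec:ab}

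For an abelian variety $A$ over a number field $F$ we write $V=H_1(A(\C),\Z)$. The group $G_F$ acts on the Tate module $V_p$ and on $V/pV=A[p]$. The subring $\End(A_\C)\subset\End(V)$ consists of the elements that commute with the complex structure $J$ of $V_\R$, that is, of the Hodge classes. Here are the two results that we quote.

\begin{thm}[Kuga-Satake, Deligne \cite{Del}; see {\cite[\S4]{SZ}}]\label{KS}
Let $X$ be a K3 surface with an ample class $h$, both defined over a number field $F$, and let $P=h^\perp\subset H^2(X(\C),\Z(1))$. After replacing $F$ by a finite extension, there are an abelian variety $A/F$ and an injective morphism of Hodge structures $P\hookrightarrow\End(V)$ such that $P_\ell\to\End(V_\ell)$ is $G_F$-equivariant for every prime $\ell$.
\end{thm}

\begin{thm}[Masser-W\"ustholz \cite{MWfac}; see {\cite[Thm.~1.4]{GR}}]\label{isog}
Let $B$ be an abelian variety over a number field $F$ and let $e\geq1$. There is a constant $\kappa(B,e)$ with the following property. If $[F':F]\leq e$ and $B'$ is an abelian variety over $F'$ that is $F'$-isogenous to $B_{F'}$, then there is an isogeny $B'\to B_{F'}$ of degree at most $\kappa(B,e)$.
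\end{thm}

For $e=1$, Theorem~\ref{isog} is immediate from Faltings' theorem that an $F$-isogeny class contains finitely many isomorphism classes \cite{Fal,Zar}. The next proposition is the main step of the proof.

\begin{prop}\label{graph}
Let $A$ be an abelian variety over a number field $F$, let $M\subset\End(V)$ be a subgroup with $M\cap\End(A_\C)=0$, and let $e\geq1$. The following holds for all sufficiently large $p$: if $[F':F]\leq e$ and $u\in M$ commutes with $G_{F'}$ on $A[p]$, then $u\in pM$.
\end{prop}

\begin{proof}
Let $r_1,\dots,r_m$ be a $\Z$-basis of the centralizer of $\End(A_\C)$ in $\End(V)$. Commuting with $\End(A_\C)$ is a system of linear equations with integer coefficients, and $J$ is a real solution. So $J$ is a real linear combination of the $r_i$. An element of $M$ that commutes with every $r_i$ therefore lies in $\End(A_\C)$, and is zero. This means that
\[
\Phi\colon M\longrightarrow\End(V)^m,\qquad u\longmapsto(r_iu-ur_i)_i
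\]
is an injective map of free $\Z$-modules of finite rank. Hence there is a constant $c$ such that $\Phi$ is injective modulo every prime $p>c$.

Put $B=A\times A$, take $p>\max\{c,\kappa(B,e)\}$, and let $F'$ and $u$ be as in the statement. The graph
\[
Z=\{(a,ua) : a\in A[p]\}\subset B[p]
\]
is stable under $G_{F'}$, so the isogeny $B\to B/Z$ is defined over $F'$. By Theorem~\ref{isog} there is an isogeny $B/Z\to B$ of degree less than $p$, and such an isogeny is injective on $p$-torsion. The composite $f\colon B\to B/Z\to B$ thus satisfies $\ker(f)\cap B[p]=Z$.

Now $f$ is a $2\times2$ matrix with entries in $\End(A_\C)$, so it commutes with the diagonal action of each $r_i$ on $B[p]$. This action therefore preserves $Z$, which says that $r_iua=ur_ia$ for all $a\in A[p]$. So $\Phi(u)\equiv0$ modulo $p$, and $u\in pM$.
\end{proof}

\section{Proofs}

Let $x\in\F_L(K)$ be the class of a pair $(X,\iota)$ over $\Qbar$, and keep the notation $T$, $N$, $\Gamma$ of Section~\ref{sec:moduli}. Let $\cG$ be the group of automorphisms of $X$, viewed as a scheme over $K$, that fix $\iota(L)$ pointwise. An element $g\in\cG$ amounts to an element $\sigma\in G_K$ together with an isomorphism $(X^\sigma,\sigma_*\iota)\cong(X,\iota)$. As $x$ is $K$-rational, the homomorphism $\cG\to G_K$ is surjective.

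The group $\cG$ acts by isometries on $\NS(X)$ and on $T_p$, and the two actions agree on $N$. By \S\ref{sec:cov}, if $g$ lies over $\sigma$, then $\sigma$ sends the point defined by a level structure $(S,\gamma)$ to the point defined by $g(S,\gamma)$.

Finally, choose a model of $X$ over a finite extension $F/K$ over which generators of $\NS(X)$ are defined. It gives a lift $G_F\to\cG$ that acts trivially on $\NS(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The group $\cG$ preserves effective classes, so it acts on $N$ through $\OO_\Delta(N)$. Let $\cG_0$ be the kernel of this action. Its image in $G_K$ contains $G_F$ and has index at most $|\OO_\Delta(N)|$. This image is therefore $G_{K'}$ for a field $K'$ with $[K':K]\leq|\OO_\Delta(N)|$.

Since $N\neq0$, we can choose a primitive vector $v\in N$. It is primitive in $T$, so $S=S(v)$ has index $p$. Let $\bullet$ be its type, and complete $S$ to a level structure $(S,\gamma)$. The group $\cG_0$ fixes $v$, so it fixes $(S,\gamma)$ by Lemma~\ref{vector}. The corresponding point of $\F_L^\bullet(p)$ lies over $x$ and is fixed by $G_{K'}$.

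\smallskip
(2) Here $N=0$. An ample class of $X$ lies in $\iota(L)=\NS(X)$, so it is orthogonal to $T$. After enlarging $F$ once, independently of $p$, Theorem~\ref{KS} lets us regard $T$ as a sub-Hodge structure of $\End(V)$. As $T$ has no non-zero Hodge classes, $T\cap\End(A_\C)=0$.

Suppose that a level structure $(S(v),\gamma)$ defines a point of degree at most $d$ over $K$. This point has at most $d$ conjugates under $G_F$, and each of them is a $\Gamma$-orbit of level structures. So $(S(v),\gamma)$ has at most $e=d\,|\Gamma|$ conjugates under $G_F$, and its stabilizer is $G_{F'}$ with $[F':F]\leq e$. By Lemma~\ref{vector}, the group $G_{F'}$ fixes $v$ modulo $pT_p$. Hence $v\in\End(V)$ commutes with $G_{F'}$ on $A[p]$. But $v\notin pT$, so Proposition~\ref{graph}, applied to $M=T$, bounds $p$.

\smallskip
(3) Suppose that some $g\in\cG$ acts on $N$ as $-1$. For $y\in\NS(X)$ we have $y+gy\in\iota(L)$ and $y-gy\in N$, since both sublattices are primitive. Then $2y\in\iota(L)\oplus N$ for all $y$, contrary to the hypothesis. As $\OO_\Delta(N)\subset\{\pm1\}$, we conclude that $\cG_0=\cG$, and so $K'=K$.
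\end{proof}

\subsection{Final remarks}\label{sec:final}
None of the following is needed for the proof.

(i) Point (2) as stated in \cite{Val} needs only the case $e=1$ of Theorem~\ref{isog}, that is, Faltings' theorem. Indeed, for $x\notin\F_L^{nl}$ the group $\OO_\Delta(N)$ is trivial, so $d=1$. If moreover $x\in U$ and $L$ is not $2$-elementary, the only Hodge isometries of $T$ are $\pm1$, and $-1$ acts non-trivially on $T^\vee/T$. So $\Gamma$ is trivial too.

(ii) By \cite[Thm.~1.4]{GR}, one can take $\kappa(B,e)$ to grow polynomially in $e$. The proof then shows that, for $x\notin\F_L^{nl}$, there are constants $C,\delta>0$ such that every preimage of $x$ under $\pi_p^\bullet$ has degree at least $Cp^\delta$ over $K$.

(iii) Some deep arithmetic input is unavoidable in (2). Lemma~\ref{vector} holds with the same proof for $v\in T_p\setminus pT_p$, so a non-zero $G_F$-invariant vector of $T_p$ yields an $F$-rational lift of $x$. Thus (2) implies the Tate conjecture for divisors on $X$ at all large $p$.

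(iv) When $\F_L^\bullet(p)$ is itself a moduli space $\F_{L'}$, the Galois action of \S\ref{sec:cov} agrees with that of $\F_{L'}$. A point $(Y,\iota')$ is matched with $(X,\iota,S,\gamma)$ by a Hodge isometry $\phi\colon\iota'(L')^\perp\to S$ that respects the markings. It is an absolute Hodge class by \cite[6.25, 6.26]{DM}. So $\sigma_*\phi\,\sigma_*^{-1}$ comes from a Hodge isometry as well, and this isometry matches the $\sigma$-conjugates of the two objects.

\end{document}
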